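# The Data Complexity of Quantifier-Free Inclusion Logic and Guarded Greatest Fixed Points

Claude

*Autonomous unpublished manuscript*

**Abstract.** Maximal subteam membership asks whether an assignment lies in the largest subteam that satisfies a fixed inclusion logic formula. Hannula and Hella classified this problem for conjunctions and for disjunctions of unary inclusion atoms. They left open the case of higher arity and mixed connectives. In this article we classify it for every quantifier-free formula over a relational vocabulary. The problem is first-order definable or complete for **NL**, **LOGCFL** or **P**. All four cases occur, and the case can be computed from the formula. We prove this more generally for frontier-guarded Datalog with guarded negation under greatest fixed point semantics. Consequently, the same classification holds for consistent query answering under arbitrary LAV tgds and unions of conjunctive queries.

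## 1 Introduction

The subject of this article is the location of the complexity thresholds inside inclusion logic. This logic was defined by Galliani [10] within the team semantics of dependence logic [21]. It adds to first-order logic atoms $\bar x\subseteq\bar y$, which state that every value of $\bar x$ in a team is also a value of $\bar y$. Galliani and Hella [11] showed that it has the expressive power of positive greatest fixed point logic, and so captures **P** on ordered models. It is then natural to ask which formulae use the full power of polynomial time, and how hard the others are.

Inclusion logic is closed under unions of teams, so every team has a largest subteam satisfying a given formula $\phi$. Hannula and Hella [13] studied the problem $\mathsf{MSM}(\phi)$ of membership in this subteam. They proved that it is trivial, **NL**-complete or **P**-complete for conjunctions of unary atoms, and trivial or **NL**-complete for disjunctions of unary atoms. They asked what happens for quantifier-free formulae with atoms of higher arity and both connectives. The related model checking problem for dependence logic has been examined in [8, 14], and classified for disjunctions of two atoms in [9].

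The same question arises in database repair. A database has a unique subset repair with respect to inclusion dependencies [5], and more generally with respect to local-as-view tuple generating dependencies (LAV tgds). Consistent answers to conjunctive queries are then computable in polynomial time [4]. The finer classification in [13] covers unary dependencies on one relation.

We settle both classification problems through one theorem. It concerns *safety programs*, which are frontier-guarded Datalog programs with guarded negation, evaluated by greatest fixed points. Every such program is first-order definable, **NL**-complete, **LOGCFL**-complete or **P**-complete, and a correct alternative is computable. The third degree does not appear in [13], but it is attained by a formula with four inclusion atoms. We also show that model checking does not obey this classification, unless complexity classes collapse.

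The proof studies what happens when a finite pattern of gates in an accepted input is replaced by a "false" version of itself. If some such replacement destroys acceptance, the pattern can be pumped to simulate Horn formulae. If none does, a bounded number of rounds of replacements turns every accepted input into a small witness. Paths, binary trees and paths with doubled edges give the three thresholds.

The closest classification for least fixed points that we know is the AC⁰/**NL**/**P** trichotomy of Lutz and Sabellek for the description logic $\mathcal{EL}$ [16]. Our rules may navigate in every direction, have any arity, and be justified by infinite derivations. We borrow several ideas. Witnesses of bounded pathwidth come from [6, 16], and witnesses of polynomial size from [20]. Horn satisfiability as the source of hardness comes from constraint satisfaction [15]. Safety games for inclusion logic appear in [12, 13]. Lemma 2 is a logarithmic-space version of the Rosati cover [2, 18], and Lemma 3 uses the treeification method of [2].

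## 2 Preliminaries

Models are finite. Vocabularies are relational, with symbols of positive arity. Reductions are logarithmic-space many-one reductions.

### 2.1 Inclusion Logic

A *team* $X$ of a model $\mathfrak A$ is a set of assignments with a common domain. Quantifier-free formulae are built from first-order literals and inclusion atoms by $\wedge$ and $\vee$.

- A literal holds in $X$ if it holds for every $s\in X$.
- An atom $\bar x\subseteq\bar y$ holds in $X$ if for each $s\in X$ there is $s'\in X$ with $s(\bar x)=s'(\bar y)$.
- $\phi\wedge\psi$ holds in $X$ if both conjuncts do.
- $\phi\vee\psi$ holds in $X$ if $X$ is the union of a team satisfying $\phi$ and a team satisfying $\psi$.

We write $\nu(\mathfrak A,X,\phi)$ for the largest subteam of $X$ satisfying $\phi$. The maximal subteam of a disjunction is the union of those of its disjuncts [13]. Given $\mathfrak A$, $X$ and $s\in X$, the problem $\mathsf{MSM}(\phi)$ asks whether $s\in\nu(\mathfrak A,X,\phi)$. The model checking problem $\mathsf{MC}(\phi)$ asks whether $X$ satisfies $\phi$. By locality [10], we may assume that the domain of $X$ consists of the variables of $\phi$.

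### 2.2 Complexity Classes

**LOGCFL** is the class of problems accepted by alternating logarithmic-space machines with accepting trees of polynomial size [19]. It is also the class decided by uniform polynomial-size circuits of logarithmic depth with binary AND gates and unbounded OR gates [22].

A *Horn system of type* $j\in\{1,2,3\}$ consists of variables, a target variable, a set of variables called axioms, and rules. The rules have the form $v\leftarrow v_1$ if $j=1$, and $v\leftarrow v_1,v_2$ otherwise. Each variable has an *address* in $\{1,2\}^*$. The address of a premise $v_i$ is that of $v$ followed by $i$ if $j=2$, and followed by $1$ otherwise. For $j=3$ the rules are closed under swapping the premises.

Derivability of the target is hard for **NL**, **LOGCFL** and **P** for $j=1,2,3$, respectively. Types 1 and 3 are layered reachability and layered monotone circuit value. For type 2, layer a circuit of the above kind so that each gate is an OR of binary ANDs of gates on the next level. Then take as variables the pairs $(g,w)$ where the length of $w\in\{1,2\}^*$ is the level of $g$.

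### 2.3 Safety Programs

A *safety program* over a vocabulary $\tau$ is a finite set of rules $P(\bar x)\leftarrow\beta$, where $P$ is an auxiliary relation symbol, possibly nullary. The body $\beta$ is a conjunction of $\tau$-atoms, auxiliary atoms, negated $\tau$-atoms and inequalities. The head, each auxiliary atom and each negative literal must be *guarded*: its variables, if any, occur together in one positive $\tau$-atom of $\beta$. Compare the guarded negation Datalog of [3]. We also allow equalities, since they can be removed by substitution.

The auxiliary symbols are interpreted by the *greatest* fixed point of the rules. The program *accepts* a model if a designated auxiliary relation $\mathrm{Goal}$ is non-empty. Our main result is the following.

**Theorem 1.** *The class of models accepted by a safety program is first-order definable, **NL**-complete, **LOGCFL**-complete or **P**-complete. An algorithm computes a correct alternative from the program.*

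*In the last three cases, the hardness reduction also outputs a tuple $\bar a$ whose atomic type does not depend on the input. On positive inputs, $\bar a\in\mathrm{Goal}$.*

## 3 Safety Games

In this section we replace models by objects that can be glued freely, and programs by games on these objects.

### 3.1 Complexes

Fix $k\ge2$ and a finite poset $\Lambda$ of *sorts* with least element $\bot$. Each sort $\lambda$ has a set $I(\lambda)\subseteq[k]$ of *colours*. The map $I$ is an isomorphism from the sorts below $\lambda$ onto the subsets of $I(\lambda)$.

A *complex* is a finite set of sorted *nodes*, with exactly one node of sort $\bot$. A node $a$ of sort $\lambda$ has a *face* $a|\mu$ of each sort $\mu\le\lambda$. We require $a|\lambda=a$ and $(a|\mu)|\mu'=a|\mu'$. Nodes of maximal sorts are *cells*. Homomorphisms preserve sorts and faces.

To *glue* two nodes of the same sort is to identify them and their corresponding faces. Unions of complexes are always glued at the node of sort $\bot$. The treewidth and pathwidth of a complex are those of the graph in which each node forms a clique with its faces.

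A *game* consists of a finite set $Q$ of sorted *states*, a set of goal states, and finitely many rules $q\leftarrow_\kappa q_1,\dots,q_r$. Here $r\ge0$, and $\kappa$ is a maximal sort above the sorts of all the states in the rule.

A *position* is a pair of a state and a node of the same sort. A rule as above and a cell $e$ of sort $\kappa$ form a *move*. It starts from the position of $q$ at a face of $e$, and its *successors* are the positions of the $q_i$ at faces of $e$.

A set of positions is *safe* if each of its members has a move with all successors in the set. A position is *live* if it lies in the largest safe set. A move is *winning* if all its successors are live. A complex is *accepted* if some goal position is live. Homomorphisms map live positions to live positions. We write $\mathrm{Lv}(a)$ for the set of states live at $a$.

A *ranking* is a map $r$ from positions to $\mathbb Q\cup\{\infty\}$ such that every move from a position of finite rank has a successor of smaller rank. No position of finite rank is live, as one sees by considering a live one of least rank. Conversely, the stages of the greatest fixed point give a ranking that is finite on all positions that are not live. Rankings can be pulled back along homomorphisms and composed with order automorphisms of $\mathbb Q$.

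### 3.2 From Programs to Games

A *scaffold* over a complex $Z$ is a finite acyclic digraph whose vertices have colours in $[k]$, with the following properties. Each vertex forms a clique with its out-neighbours, which we call its *parents*. Each clique $C$ has distinct colours and carries a node $h(C)$ of $Z$ with the same colours. Subcliques carry the corresponding faces. Thus each non-empty clique has a *youngest* vertex, of which the others are parents.

**Lemma 2.** *From $Z$ one can compute in logarithmic space a coloured set $A$ and a family of subsets of $A$, called charts. Each chart $C$ has distinct colours and carries a node $h(C)$ with the same colours. Moreover:*

*(a) the empty set and all subsets of charts are charts, and they carry the corresponding faces;*

*(b) if $h(C)$ is a face of $a$, then $C$ extends to a chart carrying $a$;*

*(c) every $S\subseteq A$ with $|S|\le k$ has a colour-preserving map to a scaffold with at most $k$ vertices that sends each chart in $S$ to a clique carrying the same node.*

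*Proof.* Consider scaffolds in which each vertex has one of $k^{k+1}$ tags, different from the tags of its ancestors at distances $1,\dots,k$. A newly added vertex can always be tagged.

The *0-name* of a vertex consists of its colour, its tag, and the node carried by the vertex together with its parents. The *$(d+1)$-name* consists of the 0-name and the list of $d$-names of the parents. A $(d+1)$-name determines a $d$-name, its *truncation*. Let $A_d$ be the set of all $d$-names in tagged scaffolds over $Z$. The charts of $A_d$ are the sets of names of cliques.

For $d\ge k$ and $a,b\in A_d$, write $b\to a$ if $b$ lists the truncation of $a$ as a parent. The tags exclude $\to$-cycles of length at most $k$. Hence a chart determines its youngest member, and thereby its node.

Put $A=A_{2k}$. Names depend on boundedly many ancestors, so we can list the charts by running through the tagged scaffolds of bounded size. Item (a) is clear. For (b), add the missing colours one vertex at a time, each with the current clique as its parents.

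We prove (c) by induction on $i\le k$, for sets $S\subseteq A_{k+i}$ of size at most $i$ and scaffolds with at most $i$ vertices. The empty set is trivial. Otherwise choose $b\in S$ with no incoming arrow from $S$. Let $S'$ be the set of truncations of $S\setminus\{b\}$, and let $C$ consist of the members of $S'$ that $b$ lists as parents. Then $C$ is a chart, and it carries a face of the node $a_b$ recorded in the 0-name of $b$.

Map $S'$ to a scaffold by induction. Add a vertex for $b$ whose parents are the image of $C$, and let the new cliques carry faces of $a_b$. A chart in $S$ that contains $b$ has $b$ as its youngest member, so its other members truncate into $C$. Every other chart in $S$ truncates to a chart in $S'$ with the same node. ∎

**Lemma 3.** *From a safety program one can compute a game with the following properties.*

*(a) A model $\mathfrak A$ can be turned in logarithmic space into a complex $D(\mathfrak A)$ that is accepted iff $\mathfrak A$ is. For fixed $Z$, the existence of a homomorphism $Z\to D(\mathfrak A)$ is a first-order property of $\mathfrak A$.*

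*(b) A complex $Z$ with at least one cell can be turned in logarithmic space into a model that is accepted iff $Z$ is. From a goal position $p$ at a face of a cell one can compute a tuple that lies in $\mathrm{Goal}$ iff $p$ is live. Its atomic type depends only on the state of $p$.*

*Proof.* Let $k$ bound the arities and the number of variables in a rule. The sorts are the pairs $(I,\theta)$, where $I\subseteq[k]$ and $\theta$ is a set of $\tau$-atoms in the variables $v_i$, $i\in I$. They are ordered by restriction.

The main states are the triples $(P,\bar\imath,\theta)$. Here $P$ is auxiliary, $\bar\imath$ is a tuple of colours of the arity of $P$, and $\theta$ completes the set of these colours to a sort. The goal states are those with $P=\mathrm{Goal}$. An auxiliary atom on a clique or chart thus determines a position.

View $\Lambda$ as a complex with one node of each sort. A *pattern* is a scaffold over $\Lambda$ with at most $k$ vertices. The sorts of its cliques define a $\tau$-model on its vertices. Take a pattern, a program rule, and an assignment into the pattern that satisfies the $\tau$-literals and inequalities of the rule. By guardedness, the head and the auxiliary atoms lie on cliques. Whenever the pattern is lifted to a scaffold over $Z$ whose nodes are faces of cells, we obtain a *long move*. It leads from the position of the head to the positions of the auxiliary atoms.

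Long moves can be simulated by rules. The pattern is chordal, so it has a clique tree. Root the tree at a clique containing the head, and allot each auxiliary atom to a clique containing it. Give each non-root clique a new state, whose sort is that of its intersection with its parent in the tree. Give the root the state of the head. For each clique and each maximal sort above its sort, add a rule that derives the state of the clique from the states of its children and its allotted atoms. The live positions with main states now form the largest set that is safe for long moves.

(a) Isolated elements do not affect the program, so we may assume $|A|\ge k$. The nodes of $D(\mathfrak A)$ are the injective partial maps from $[k]$ to $A$, sorted by their atomic types. Each rule instance in $\mathfrak A$ gives a long move whose pattern is one clique, for any injective colouring of the elements of its head. Conversely, a long move maps its pattern into $\mathfrak A$, injectively and type-preservingly on cliques. As negative literals are guarded, it gives a rule instance. Thus a position is live iff its atom lies in the fixed point. A homomorphism from a fixed $Z$ is described by an existential first-order sentence.

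(b) Delete the nodes that are not faces of cells, and apply Lemma 2. Interpret $\tau$ on $A$ by the atoms in the sorts of the charts. Every atom of the fixed point lies on a chart, because heads are guarded. By Lemma 2(c), every rule instance gives a long move. Conversely, Lemma 2(b), applied along the clique tree, lifts a long move to a rule instance extending any given chart of its head. In both directions negative literals are preserved, since they lie on charts and cliques. So an atom on a chart lies in the fixed point iff its position is live. Every remaining node is carried by some chart, which gives the required tuple. ∎

## 4 Complexity of Safety Games

Next we classify the acceptance problem of a fixed game. We first state the criterion, and then treat hardness, membership and decidability.

### 4.1 Frames

We use three rooted acyclic *shapes* of depth $m$. The shape $\Gamma_1$ is a path, $\Gamma_2$ is the complete binary tree, and $\Gamma_3$ is a path with every edge doubled.

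**Definition 4.** A *frame* of shape $\Gamma$ consists of a complex $E$, a node $\rho\in E$ of a non-maximal sort $\lambda\ne\bot$, and a *gate* $C_w\supseteq E$ for each vertex $w$ of $\Gamma$. The gate $C_w$ is a complex with distinct nodes of sort $\lambda$ outside $E$: one *output*, and one *input* for each edge leaving $w$. The proper faces of these nodes lie in $E$. An input for an edge into $w$ has the same proper faces as the output of $C_w$. The output of the root gate has the same proper faces as $\rho$.

A frame defines two complexes. In both, all copies of gates share $E$.

- The *true version* $L$ has one copy of each gate. The output of $C_w$ and the inputs for the edges into $w$ form one node $t_w$. At the root, $t_w=\rho$.
- The *false version* $Y$ has two nodes $w^0,w^1$ in place of $t_w$. At the root, $w^0=\rho$. Let the edges from $w$ lead to $w_1,\dots,w_r$. For all bits with $b\ge\min(b_1,\dots,b_r)$, where $\min\emptyset=1$, there is a copy of $C_w$ with output $w^b$ and inputs $w_i^{b_i}$.

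The frame is *critical* if $L$ is accepted and $Y$ is not.

Relative to an input with $n$ nodes, we call a complex *1-small* if it has bounded size, and *2-small* if it has bounded pathwidth. It is *3-small* if it has bounded treewidth and size polynomial in $n$. All bounds depend only on the game.

**Theorem 5.** *From a game one can compute $m$ such that the following hold for $j=1,2,3$.*

*(a) If there is a critical frame of shape $\Gamma_j$, then derivability in Horn systems of type $j$ reduces to acceptance. The reduction also outputs a goal position at a face of a cell. Its state is fixed, and it is live on positive inputs.*

*(b) If there is none, then every accepted complex $D$ receives a homomorphism from a $j$-small accepted complex.*

*(c) It is decidable which case holds.*

*Proof of Theorem 1 from Theorem 5.* The conclusion of (b) yields an upper bound. For $j=1$, acceptance means receiving a homomorphism from one of finitely many complexes.

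For $j=2,3$, guess a decomposition of the witness, with bags closed under faces. With each bag, guess its homomorphism to $D$ and its part of a safe set. Record for each guessed position, and for the goal, whether it is witnessed in this bag or in a specified branch below it. A bag takes $O(\log n)$ bits. Any accepting computation describes an accepted complex that maps to $D$. This gives an **NL** algorithm for $j=2$. For $j=3$ it gives an alternating algorithm with accepting trees of polynomial size.

Acceptance is always in **P**. Take the largest $j$ with a critical frame. Then (a) gives hardness, and (b) for $j+1$ gives the matching upper bound if $j<3$. If there is no such $j$, use (b) for $j=1$. Lemma 3 transfers these bounds to programs. ∎

### 4.2 Hardness

*Proof of Theorem 5(a).* Fix a critical frame, and a ranking $r$ of $Y$ that is finite on all goal positions. Let $R_w$ list the ranks of all positions at faces of $w^0$ and $w^1$. Relative to a vertex $u$, the *kind* of a vertex $w$ consists of:

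- the order type of the tuple $R_wR_u$, including which entries are $\infty$;
- the set $\mathrm{Lv}(t_w)$ in $L$;
- the set of states that have a winning move at $t_w$ through a cell of $C_w$.

The number of kinds has a bound $K$ computable from $|Q|$. Put $m=2K+3$, and let $u$ be the leftmost vertex at depth $K+2$. If $w$ and $w'$ have the same kind, then some order automorphism of $\mathbb Q$ maps $R_w$ to $R_{w'}$ and fixes $R_u$.

**Pumps.** A *pump* is a vertex $z$ with proper descendants $x_i$ of the same kind. For $j=1$ there is one descendant $x_1$. For $j=2$ there are two incomparable ones. For $j=3$ we have $x_1=x_2$. The edges entering the $x_i$ are the *final edges*. There is one for each $i$.

We choose two pumps. The first lies strictly between the root and $u$ if $j\ne2$, and in the right subtree of the root if $j=2$. The second lies strictly below $u$. For paths they exist by the pigeonhole principle. Every complete binary tree of depth $K$ also contains a pump. Indeed, if its root is not the top of a pump, then one of the two subtrees omits the kind of the root, and we can descend into that subtree.

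For each pump we extend $Y$ to a complex $Y^*$. For each vertex $w\notin\{x_i\}$ on a path from $z$ to some $x_i$, add a further copy of $C_w$ with a new output $w^*$. Connect these new gates along the edges of $\Gamma$, but leave the inputs for the final edges as new nodes $y_i$. If $j=2$, an edge may lead to a *side vertex* $w'$ off these paths, and we attach its input to $w'^1$.

For all bits with $b\ge\min_i b_i$, there is a retraction $Y^*\to Y$ with $z^*\mapsto z^b$ and $y_i\mapsto x_i^{b_i}$. It sends each other $w^*$ to $w^{b'}$, where $b'$ is the least $b_i$ whose final edge is reachable from $w$.

**The reduction.** Given a Horn system, do the following separately for each of the two pumps.

- For each rule $v\leftarrow(v_i)_i$, take a copy of $Y^*$. Label $z^*$ by $v$ and each $y_i$ by $v_i$.
- For each axiom $v$, take a copy of $Y$ and label $z^1$ by $v$.
- Take one *target copy* of $Y$ and label $z^0$ by the target.
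- Glue the nodes with equal labels.

Finally, glue all copies of $u^0$ together, and all copies of $u^1$ together, across both pumps. Call the result $Z$. It is computable in logarithmic space, since the gluing amounts to undirected connectivity [17].

**Negative inputs.** Suppose the target is not derivable. Let $b(v)=1$ if $v$ is derivable, and $b(v)=0$ otherwise. For each pump choose automorphisms $\alpha_i$ that map $R_z$ to $R_{x_i}$ and fix $R_u$, with $\alpha_1=\alpha_2$ if $j=3$. For a variable $v$ with address $i_1\cdots i_l$, put $\alpha_v=\alpha_{i_1}\circ\dots\circ\alpha_{i_l}$.

Rank the axiom copy or target copy of $v$ by $\alpha_v\circ r$. On the copy of a rule with head $v$, first apply the retraction for the bits $b(v),b(v_i)$, and then $\alpha_v\circ r$.

Since $\alpha_{v_i}=\alpha_v\circ\alpha_i$, every node labelled $v$ receives, on all its faces, the $\alpha_v$-image of the ranks of $z^{b(v)}$. The ranks $R_u$ are the same in all copies. We have therefore defined a ranking of $Z$ that is finite on all goal positions, and $Z$ is not accepted.

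**Positive inputs.** Fix a derivation of the target in which every variable is used. For $j=3$, include the swapped version of each of its rules.

For a vertex $v$, let $S_v$ be the following set of gates of $Y$, one for each $w$. The output is $w^0$ iff $w$ is a proper ancestor of $v$. An input at $w'$ is $w'^0$ iff $w'$ is $v$ or an ancestor of $v$. Thus $S_v$ is a copy of $L$ cut open at $v$. The *cone* of a vertex consists of the vertex and its descendants. We *mark* the following gates of $Z$:

1. the gates of $S_u$, in every copy of $Y$ or $Y^*$;
2. in each target copy, the gates of $S_z$ outside the cone of $z$;
3. in the copies of the axioms of the derivation, the gates of $S_z$ inside the cone of $z$;
4. in the copies of the rules of the derivation, the new gates, and the gates with all bits equal to 1 in the cones of the side vertices.

Every marked root gate has its copy of $\rho$ as output. Let $a$ be any other input or output of a marked gate, serving there for the vertex $w$. We claim:

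(∗) There are non-root vertices $w',w''$ of the kind of $w$ such that $a$ is the output of a marked copy of $C_{w'}$, and for every edge into $w''$, $a$ is the input for that edge in a marked gate.

Except at $u^0$, $u^1$ and the labelled nodes, the marked gates of the same copy give this with $w'=w''=w$. The node $u^0$ receives its output gate from item 2 for the second pump. The node $u^1$ receives its input gates from the first pump, by item 2 if $j=2$ and by item 3 otherwise. A labelled node receives its output gate, with $w'=z$, from its axiom or rule. It receives its input gates from the target copy, with $w''=z$, or from a rule that uses it, with $w''=x_i$. For $j=3$, the rule and its swapped version supply both parallel edges. This proves (∗).

Let $W$ consist of the positions of marked gates whose images in $L$ are live. We check that $W$ is safe.

- At a node of a copy of $E$, imitate a winning move of $L$. This is possible because $S_u$ attaches every gate to that copy.
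- At an interior node of a gate, imitate a winning move in that gate.
- At a node as in (∗), the state is live at both $t_{w'}$ and $t_{w''}$. If it has a winning move in $C_{w'}$, use that move. Otherwise, by equality of kinds, it has none in $C_{w''}$. It then has one through an edge into $w''$, and (∗) provides that gate.

Finally, fix a live goal position of $L$ and the cell of a winning move from it. Output the corresponding position at the copy of this cell in $E$ or $S_u$, within the first target copy. It lies in $W$. ∎

### 4.3 Membership

Throughout this section we fix $j$, assume that there is no critical frame of shape $\Gamma_j$, and write *small* for $j$-small. We first record how gluing affects width.

**Lemma 6.** *Place complexes of bounded treewidth, each with a distinguished centre, at the vertices of a rooted tree. Glue each non-root centre to a node of the parent complex. For each of some vertex-disjoint downward paths, also glue a node of the last complex to the centre of the first. The result has bounded treewidth.*

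*If the complexes have bounded pathwidth and the tree contains no subdivided complete binary tree of depth $d$, then the pathwidth of the result is bounded in terms of $d$.*

*Proof.* It suffices to decompose the disjoint union so that any two nodes to be glued share a bag together with their faces. To every bag of each complex add its centre and the first centre on its downward path, with their faces. For treewidth, join the decompositions along the tree.

For pathwidth, use induction on the depth of the largest subdivided complete binary tree. The vertices whose subtrees attain this depth form a path from the root. Concatenate their decompositions, adding to each the centre of the next with its faces. Every subtree hanging off this path has smaller such depth. Insert its decomposition after a bag containing its attachment node, and add that bag to all inserted bags. ∎

An *assembly* consists of a complex without cells, called the *base*, and finitely many *pieces*. A piece is a complex with a *boundary* subcomplex and a homomorphism from the boundary to the base. Its remaining nodes are *inner*. We identify an assembly with the complex obtained by attaching all pieces to the base. It is *small* if its pieces are small and, for $j=3$, the total size of the base and the pieces is polynomial.

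Let $\lambda\ne\bot$ be maximal among the sorts occurring in the base. Base nodes of sort $\lambda$ are *junctions*, and boundary nodes of sort $\lambda$ are *ports*. By maximality, a port can be reattached to any junction with the same proper faces as its present one.

**Lemma 7.** *For every small accepted assembly $G$ there is a small accepted assembly $G'$ with a homomorphism to $G$ such that:*

- *the two bases agree outside the sort $\lambda$;*
- *every junction of $G'$ maps to a junction of $G$ with strictly more live states.*

*Proof of Theorem 5(b) from Lemma 7.* View $D$ as an assembly whose pieces are its cells with their faces. After at most $|Q|+1$ applications of the lemma, no junction of sort $\lambda$ remains. Repeat this with the other sorts. After boundedly many rounds, the base is the single node of sort $\bot$.

For each live position at this node, keep a piece containing a winning move from it. Keep also a piece containing a live goal position. The union of these at most $|Q|+1$ pieces is small and accepted, and it maps to $D$. ∎

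*Proof of Lemma 7.* **Operators.** Let $y$ be a port of a piece $P$, and let $S$ be a set of states of sort $\lambda$. Let $V$ be the largest set of positions of $P$ such that:

- each inner position in $V$ has a move with all successors in $V$;
- the positions in $V$ at $y$ have their states in $S$;
- all other boundary positions in $V$ are live in the assembly.

Define $F_y(S)$ as the set of states that have a move in $P$ from $y$ with all successors in $V$. The operator $F_y$ is monotone, and the number of possible operators is a constant $K'$.

For a set $\Sigma$ of ports at one junction, let $\mathrm{val}(\Sigma)$ be the greatest fixed point of $S\mapsto\bigcup_{y\in\Sigma}F_y(S)$. If $\Sigma$ is the set of all ports at $x$, then
$$\mathrm{Lv}(x)=\mathrm{val}(\Sigma).\tag{1}$$
Indeed, $\mathrm{Lv}(x)\subseteq\bigcup_yF_y(\mathrm{Lv}(x))$. Conversely, if $S\subseteq\bigcup_yF_y(S)$, then the live positions, the states $S$ at $x$, and the corresponding sets $V$ together form a safe set.

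**Clones.** Call the junctions of $G$ *original*. A port is *open* if it is attached to an original junction. Its *degree* is the number of open ports of its piece.

Let $\Sigma$ be a set of at most $K'+1$ ports at an original junction $x$, with $\mathrm{val}(\Sigma)\ne\mathrm{Lv}(x)$. To *clone* $x$ along $\Sigma$, add a new junction with the same proper faces as $x$. For each $y\in\Sigma$, add a copy of its piece, attached as before except that $y$ is attached to the new junction.

The new assembly retracts onto the old one. So old positions keep their status and old ports keep their operators. By (1), the set of live states at the clone is $\mathrm{val}(\Sigma)\subsetneq\mathrm{Lv}(x)$.

Every open port gives a triple consisting of its junction, operator and degree. Keep cloning as long as some cloning produces a new triple. For $j=3$ there are polynomially many triples, so in all cases we arrive at a small assembly $U$ that retracts onto $G$. It has the following property.

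(S) Let $y_0\ne y$ be open ports of one piece. Let $\Sigma\ni y$ be a set of ports at the junction $x$ of $y$, with $\mathrm{val}(\Sigma)\ne\mathrm{Lv}(x)$. Then the junction of $y_0$ has a port of smaller degree than $y_0$, whose operator is the one $y_0$ would have if only $\mathrm{val}(\Sigma)$ were live at $y$.

To see this, reduce $\Sigma$ to $y$ and one port for each operator. Cloning along this set would produce such a port, so its triple already occurs in $U$.

**Stars.** Give a port of degree $d$ the weight $4^d$. For each open port $y$ of $U$, with junction $x$, choose a set $\sigma(y)$ of ports at $x$ of least total weight such that
$$\mathrm{val}(\{y\}\cup\sigma(y))=\mathrm{Lv}(x).\tag{2}$$
Such a set exists by (1). Minimality gives $y\notin\sigma(y)$ and $|\sigma(y)|\le K'$. Call $y$ *active* if $\sigma(y)\neq\emptyset$.

The *star* of $y$ has a *centre* of type $y$, with the same proper faces as $x$. For each member of $\sigma(y)$, it has a copy of that member's piece, with the member glued to the centre. The other open ports of these copies are the *exits* of the star. The *type* of an exit is the port of $U$ that it copies.

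Let $H$ be the multigraph on the open ports of $U$ with an edge from $y$ to $y'$ for each exit of type $y'$ in the star of $y$. Call $y$ *wild* if there are active ports $y_w$, for $w\in\Gamma_j$, with $y$ at the root, and walks in $H$ as follows:

- each edge $w\to w'$ of $\Gamma_j$ has a non-empty walk from $y_w$ to $y_{w'}$;
- if two edges leave $w$, their walks begin with the same edge, and neither is a prefix of the other.

For $j=1$ we may take walks of length one. For $j=3$ we may take walks of length $O(|H|)$. A port that can reach a wild port is wild. We call the remaining ports *tame*.

**Closing tame ports.** Let $y$ be tame, and let $T_y$ be the tree of simple paths of $H$ starting at $y$.

Every strongly connected component reachable from $y$ is a single vertex without loops or a simple cycle. For $j=1$ this holds because no walk from $y$ has length $m+1$. For $j=2,3$, a vertex with two outgoing edges inside its component would be wild: we could take it as every $y_w$, with walks that go once round a cycle, then fork, and then return.

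Place a star at each vertex of $T_y$, and glue each exit to the centre of the corresponding child. An exit without a corresponding child completes a cycle of $H$. Glue it to the centre at which the path entered that cycle. We call the result the *closure* of $y$. It is small, for the following reasons.

For $j=1$, the tree $T_y$ has depth at most $m$ and bounded degree.

For $j=2$, the tree contains no subdivided complete binary tree of depth $2m+1$. Otherwise we could use its levels alternately as common initial walks and as forks, and the last level would show that the leaves are active. Thus $y$ would be wild. Now apply Lemma 6.

For $j=3$, Lemma 6 bounds the treewidth, and it remains to count the paths. Call a simple path *unique* if no other simple path has the same start and end. Cut a simple path from $y$ greedily into *blocks*, each a shortest non-unique initial segment of what remains, followed by a unique remainder. Suppose there were $2m+1$ blocks. The odd blocks could serve as common initial walks and the even blocks, with their alternatives, as forks. The last block would show that the final port is active, so $y$ would be wild. Hence there are at most $2m$ blocks. A block is determined by its start and its last edge. So the path is determined by at most $2m$ edges and its end, and $T_y$ has polynomial size.

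**The new assembly.** Take the base of $U$ and remove the original junctions. For each wild $y$, add a junction $\rho_y$ with the same proper faces as the junction of $y$.

To *complete* an exit or open port of type $y$, attach it to $\rho_y$ if $y$ is wild. If $y$ is tame, glue it to the root centre of a new copy of the closure of $y$, so that it becomes an inner node. Boundary nodes other than open ports remain attached as in $U$.

There are two kinds of new pieces. First, we take every piece of $U$ with its open ports completed.

Second, for each wild $y$ we build a *window* from its ports $y_w$ and its walks. The gate at a leaf $w$ is the star of $y_w$. The gate at any other $w$ has a star for each proper prefix of its walks, and these stars are glued along the walks. The first centre is the output. The exits at the ends of the walks are the inputs. All other exits are completed. The gates are connected as in Definition 4, with $\rho_y$ in the role of $\rho$, in either the true or the false version.

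Let $G^+$ use the true version of every window, and let $G'$ use the false version. There are homomorphisms $G'\to G^+\to U\to G$. Gates and completed pieces are small by Lemma 6. A window consists of boundedly many gates glued at boundedly many nodes, so it is small too. Thus $G'$ is a small assembly.

**Acceptance.** We claim that the positions of $G^+$ whose images in $U$ are live form a safe set.

- An inner node of a copy of a piece of $U$ has its winning moves in that copy.
- At a base node inherited from $U$, the pieces of the first kind supply all moves of $U$.
- Every remaining node is a centre of some type $y$, and carries copies of $y$ and of all of $\sigma(y)$. By (2), each state that is live at the junction of $y$ has a winning move in one of these pieces.

Every piece of $U$ is copied, so $G^+$ is accepted.

Now switch the windows from true to false, one at a time. At each step, let $E$ be the base together with all the other pieces. Then the complexes before and after the step are the true and false versions of a frame of shape $\Gamma_j$. No such frame is critical, so acceptance is preserved. Hence $G'$ is accepted.

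**Counting live states.** Since $G'$ maps to $U$, each clone still has strictly fewer live states than its image in $G$. It remains to treat the junctions $\rho_y$.

For this purpose, regard $G'$ as an assembly whose pieces are copies of pieces of $U$. All centres, and the nodes $w^0,w^1$ of the windows, then count as junctions. Each port has an operator that is pointwise contained in the operator of the port it copies.

Let $a$ be a node of type $y$, and let $x$ be the junction of $y$ in $U$. Call $a$ *deficient* if there is a set $\Sigma\ni y$ of ports at $x$ with
$$\mathrm{Lv}(a)\subseteq\mathrm{val}(\Sigma)\ne\mathrm{Lv}(x).$$

*Claim.* Suppose all ports at $a$ are copies of $y$ or of members of $\sigma(y)$. Suppose some $y_0\in\sigma(y)$ has at most three copies at $a$, and the piece of each copy has an exit attached to a deficient node. Then $a$ is deficient.

By (S), the operator of each copy of $y_0$ is contained in that of a port at $x$ of smaller degree. Replace $y_0$ in $\sigma(y)$ by these at most three ports, obtaining $\sigma'$. By (1), $\mathrm{Lv}(a)\subseteq\mathrm{val}(\{y\}\cup\sigma')$. But $\sigma'$ has smaller weight than $\sigma(y)$, so it fails (2). This proves the claim.

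We show by induction from the leaves that every node $w^0$ of a window is deficient. If $w$ is a leaf, then $w^0$ is the output of no gate. As $y_w$ is active, the claim applies with zero copies.

Otherwise, $w^0$ is the output of at most three gates. Each has an input attached to some $w_i^0$, which is deficient by induction. Going backwards along the walk to this input, the claim shows that the intermediate centres are deficient. The walks from $y_w$ share their first edge. So the same member $y_0\in\sigma(y_w)$ leads to a deficient node in each of these gates, and the claim applies to $w^0$.

At the root, $w^0=\rho_y$. All further ports attached to this node are copies of $y$, so the argument applies there too. Thus $\rho_y$ has strictly fewer live states than its image in $G$. ∎

### 4.4 Decidability

We use the theorem of Bárány and Bojańczyk [1] that finite satisfiability is decidable for guarded fixed point logic.

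*Proof of Theorem 5(c).* Present a frame as the union of its gates, overlapping in $E$. Let $N$ be the subcomplex formed by $\rho$, the inputs, the outputs and their faces. There are finitely many possibilities for $N$ with these distinguished nodes, so fix one. Annotate each node in $N$ by its name. Annotate each other node by its region, which is $E$ or a vertex $w$.

Now allow several nodes to have the same name from $N$, and keep only the following local conditions.

- A named node has the sort of its name, and its faces have the corresponding names.
- The faces of a node in region $E$ are annotated as lying in $E$.
- The faces of a node in region $w$ are annotated as lying in $C_w$.

Adding $N$ and merging equally named nodes turns any such annotated complex into a frame. Every frame arises in this way.

Introduce a relation symbol for each sort together with each permitted annotation of its faces. Add guarded axioms saying that the restriction of a tuple in such a relation lies in the relation of the corresponding face. A finite model of these axioms defines an annotated complex whose nodes are its true atoms.

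Conversely, the charts of Lemma 2 turn any annotated complex into such a model. By Lemma 2(b), the complex of charts maps onto the given complex, and all moves lift along this map. So acceptance of the true and false versions is unchanged.

Liveness in $L$, and in $Y$, is defined on these models by a simultaneous greatest fixed point. It has one relation variable for each state, relation symbol and copy of a region. It also has one nullary variable for each position at a copy of a node of $N$. Each move is expressed by an existential quantifier guarded by the atom of its cell.

The nullary variables can be eliminated by a disjunction over the possible sets of true ones. The simultaneous fixed point can be written as a nested one. Hence "$L$ is accepted and $Y$ is not" is a computable sentence of guarded fixed point logic, and we test it for finite satisfiability. ∎

This completes the proofs of Theorems 5 and 1.

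## 5 Complexity of Maximal Subteam Membership

### 5.1 Quantifier-Free Formulae

We can now answer the question of [13] for maximal subteam membership.

**Theorem 8.** *For every quantifier-free inclusion logic formula $\phi$, the problem $\mathsf{MSM}(\phi)$ is first-order definable, **NL**-complete, **LOGCFL**-complete or **P**-complete. A correct alternative is computable from $\phi$.*

*Proof.* Let $\bar x$ list the variables of $\phi$. A *choice* is a subtree of the syntax tree that contains the root, both children of each of its conjunctions, and one child of each of its disjunctions.

Add relation symbols $X$ and $S$ to the vocabulary. For each leaf $n$ labelled by an inclusion atom $\bar u_n\subseteq\bar v_n$, take an auxiliary symbol $P_n$. For a choice $c$, let $\beta_c$ be the conjunction of $X(\bar x)$, the literals in $c$, and the atoms $P_n(\bar u_n)$ for the inclusion leaves $n\in c$. Consider the safety program with the rules
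$$P_n(\bar v_n)\leftarrow\beta_c\quad(n\in c),\qquad\qquad \mathrm{Goal}(\bar x)\leftarrow S(\bar x)\wedge\beta_c .$$
We claim that $\mathrm{Goal}=S\cap\nu(\mathfrak A,X,\phi)$.

Suppose teams $X_n$, one for each node of the syntax tree, witness that a subteam satisfies $\phi$. Every $s\in X_n$ lies in all the teams of some choice through $n$. So the relations $P_n=\{s(\bar v_n):s\in X_n\}$ are contained in the greatest fixed point, and every member of the subteam satisfies some $\beta_c$.

Conversely, let $X_n$ consist of the assignments that satisfy $\beta_c$ in the greatest fixed point for some choice $c$ through $n$. These teams are equal at conjunctions and split at disjunctions. They also satisfy the formulae at the leaves. This proves the claim.

The upper bounds follow from Theorem 1 with $S=\{s\}$. For hardness, use the tuple $\bar a$ of Theorem 1 as the input assignment. Its atomic type is fixed, so it always lies in $S\cap X$. It lies in the maximal subteam exactly on positive inputs. ∎

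The formulae $x\subseteq x$, $x\subseteq y$ and $x\subseteq z\wedge y\subseteq z$ realize three of the cases [13]. For the fourth, let $\bar x=(x_0,x_1,x_2)$, and similarly for $\bar y$ and $\bar z$. Put
$$\alpha:=(\bar y=\bar x\wedge\bar z=\bar x)\vee(y_1=x_1\wedge y_2=z_1\wedge z_2=x_2),$$
$$\chi:=(\alpha\wedge\bar y\subseteq\bar x\wedge\bar z\subseteq\bar x)\ \vee\ y_2\subseteq y_1\ \vee\ z_1\subseteq z_2 .$$

**Proposition 9.** *$\mathsf{MSM}(\chi)$ is **LOGCFL**-complete.*

*Proof.* **Hardness.** Take a Horn system of type 2. We may assume that the target has exactly one rule and is not an axiom. Read each address as a dyadic interval $[a,b]$, and represent a variable $v$ by the triple $(v,a,b)$.

Each rule gives an assignment, with the head as $\bar x$ and the premises as $\bar y$ and $\bar z$. Each axiom gives an assignment with $\bar x=\bar y=\bar z$. We always have $y_1<y_2$ and $z_1<z_2$, so the last two disjuncts have empty maximal subteams. The assignment of the target's rule is therefore in the maximal subteam iff the target is derivable.

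**Membership.** The last two disjuncts can be tested in **NL** [13]. Suppose $s$ belongs only to the maximal subteam of the first. Unfold its witnesses into a binary tree, stopping at assignments with $\bar x=\bar y=\bar z$. Assume that $s$ itself is not a leaf.

Consider the digraph with edges $t(y_1)\to t(y_2)$ for $t\in X$. It has no infinite walk from $s(y_2)$. If a tree node $t$ has no infinite walk from $t(x_1)$, then following right children gives a non-empty walk from $t(x_1)$ to $t(x_2)$. Thus a cut with $l$ nodes through the right subtree of $s$ gives, from left to right, a walk of length at least $l$ from $s(y_2)$. Hence $l<|A|$.

The last disjunct bounds the left subtree symmetrically. So the tree has $O(|A|)$ nodes. Any finite tree of this kind witnesses membership, and an alternating logarithmic-space machine can guess it. ∎

### 5.2 Consistent Query Answering

A LAV tgd has the form $\forall\bar x(R(\bar x)\to\exists\bar y\,\theta)$, where $\theta$ is a conjunction of atoms. A *$\oplus$-repair* of a database $I$ is a consistent database whose symmetric difference with $I$ is minimal under inclusion. A *subset repair* is one that is contained in $I$. Consistent query answering asks whether a fixed query holds in all repairs. Dependencies and queries are without constants.

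**Theorem 10.** *Let $\Sigma$ be a finite set of LAV tgds and $q$ a union of Boolean conjunctive queries. Consistent query answering for $\Sigma$ and $q$, under subset repairs or $\oplus$-repairs, is first-order definable, **NL**-complete, **LOGCFL**-complete or **P**-complete. A correct alternative is computable from $\Sigma$ and $q$.*

*Proof.* Consistent databases are closed under unions, so $I$ has a largest consistent subset $U$. It is the only subset repair, and it is a $\oplus$-repair. Every $\oplus$-repair $J$ contains it, since $J\cup U$ is consistent and at least as close to $I$ (see [4]). Both problems therefore ask whether $q$ holds in $U$.

Take an auxiliary copy $R'$ of every relation symbol $R$, and write $\theta'$ for the primed version of a formula $\theta$. For each $R$ and each equality type $\varepsilon$ of a tuple $\bar x$, take the rule
$$R'(\bar x)\leftarrow R(\bar x)\wedge\varepsilon\wedge\bigwedge(\theta\wedge\theta').$$
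The conjunction ranges over the conclusions of the tgds whose premises match $R$ and $\varepsilon$, with their existential variables renamed apart. For each conjunctive query $\exists\bar y\,\gamma$ in $q$, add the rule $\mathrm{Goal}\leftarrow\gamma\wedge\gamma'$.

Every primed atom is guarded by its unprimed twin, and the greatest fixed point defines $U$. Theorem 1 applies. ∎

## 6 Complexity of Model Checking

The classification transfers to model checking when a formula has a disjunct that can exempt assignments. The reduction is that of [13].

**Corollary 11.** *Let $\phi$ be quantifier-free, and let $u,v$ be new variables. Then $\mathsf{MC}(\phi\vee u=v)$ satisfies the same alternative of Theorem 8 as $\mathsf{MSM}(\phi)$.*

*Proof.* The formula holds iff every assignment with $u\ne v$ lies in the maximal subteam for $\phi$. All four classes are closed under this universal quantification. For hardness, give the input assignment distinct values of $u$ and $v$, and give all other assignments equal values. ∎

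For arbitrary formulae, model checking behaves differently.

**Proposition 12.** *There is a quantifier-free $\psi$ such that $\mathsf{MC}(\psi)$ is $\oplus\mathbf L$-hard and in $\mathbf{NC}^2$. Unless $\oplus\mathbf L\subseteq\mathbf{LOGCFL}$ or $\mathbf P=\mathbf{NC}^2$, it satisfies none of the four alternatives.*

*Proof.* Let $p,q,r$ be disjoint pairs of variables, and write $p^-$ for the reversed pair. Let $\psi$ be the conjunction of the following formulae:

1. $p\ne p^-$, $\ q\subseteq p$, $\ r\subseteq p$, $\ p^-q^-r\subseteq pqr$ and $p^-qr^-\subseteq pqr$;
2. $\neg F(p)\vee\big(\neg F(p^-)\wedge(qr=pp^-\vee qr=p^-p)\big)$;
3. $\neg T(pqr)\vee(\neg F(p)\wedge q\subseteq p\wedge r\subseteq p)$.

Conditions 1 and 2 are first-order definable, so assume that they hold. For each value $a$ of $p$, regard $a$ and $a^-$ as the two truth values of a gate. By 1, each row generates the table of an exclusive-or of two input gates. A gate may have several tables.

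Let $\Theta$ be the largest set of values $a\notin F$ that have a row $(a,b,c)$ with $b,c\in\Theta$. Condition 3 says that every row $(a,b,c)$ in $T$ has $a\notin F$ and $b,c\in\Theta$.

If $a\in F$, then 1 and 2 give the row $(a^-,a^-,a^-)$. The gate is then a constant with the single value $a^-$, and we ignore its inputs. Every gate has at least one value in $\Theta$, because this property persists through the fixed point iteration. It follows that a gate that reaches a cycle by following inputs has both values.

The remaining gates form an acyclic circuit. Choose one table at each gate and evaluate the resulting exclusive-or circuit. By induction, each gate has the computed value in $\Theta$. It has the other value too iff it reaches a table that the evaluation violates. Thus $\Theta$ is computed by boundedly many **NL** and $\oplus\mathbf L$ computations, and so in $\mathbf{NC}^2$.

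For hardness, encode an exclusive-or circuit with one table for each gate, and let $T$ contain one row that tests the output. Evaluating such circuits is $\oplus\mathbf L$-complete, being equivalent to counting paths modulo 2 in an acyclic digraph [7]. ∎

## 7 Conclusion

We have shown that safety programs realize only four degrees of complexity, and that the degree is determined by which of three shapes admits a critical frame. This gives effective classifications of maximal subteam membership for all relational quantifier-free inclusion logic formulae, and of consistent query answering for all LAV tgds and unions of conjunctive queries.

We have not classified model checking for arbitrary quantifier-free formulae. Proposition 12 indicates that such a classification must also account for modular counting. Two further questions remain open: the exact complexity of deciding the degree, and whether the theorem extends to guarded programs that mix least and greatest fixed points.
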